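\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\Done}{\hfill$\square$\medskip}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{On the local structure of Gaussian posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite poset $P$ is Gaussian if the generating function for its
order-reversing maps into $\{0,\dots,m\}$ has the form
$\prod_j(1-q^{m+h_j})/(1-q^{h_j})$ for every $m$. A problem of Stanley and
Proctor asks whether every connected Gaussian poset is minuscule.

In this paper we obtain restrictions which hold for all Gaussian posets.
We write the generating function as a sum over order ideals and expand it
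about each rank. The individual terms have poles which the product formula
forces to cancel. It follows that every element has at most two upper and
two lower covers, that a signed matching polynomial attached to each rank
equals $1$, and that the elements lying above two minimal elements obey a
parity law. We deduce that the answer to the problem is affirmative for
posets whose chains have at most six elements, with no assumption on the
width or on the number of minimal elements. The general case is not
settled here.
\end{abstract}

\section{Introduction}

Let $P$ be a finite partially ordered set with $p$ elements. For
$\phi:P\to\ZZ$ put $|\phi|=\sum_{v\in P}\phi(v)$, and let
$$ F_m(q)=\sum_\phi q^{|\phi|}, $$
where $\phi$ runs over the order-reversing maps $P\to\{0,1,\dots,m\}$.
The poset is called {\em Gaussian} if there are positive integers
$h_1,\dots,h_p$ such that
\begin{equation}\label{gauss}
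F_m(q)=\prod_{j=1}^p\frac{1-q^{m+h_j}}{1-q^{h_j}}
\qquad\mbox{for all } m\ge0 .
\end{equation}
For a chain $[p]$ the right hand side is a Gaussian binomial coefficient,
and for a product $[a]\times[b]$ of two chains (\ref{gauss}) is MacMahon's
formula for plane partitions in a box.

Write $J(Q)$ for the lattice of order ideals of $Q$. The connected
{\em minuscule} posets are
$$ [a]\times[b],\quad J([2]\times[k]),\quad J^k([2]\times[2]),\quad
J^2([2]\times[3]),\quad J^3([2]\times[3]). $$
Proctor \cite{P}, in work partly joint with Stanley, gave a uniform proof
that these are Gaussian. It is conjectured that there are no other
connected Gaussian posets: see \cite{P}, Exercise 4.25 of \cite{EC}, and
Remark 7.2 of \cite{RS}. Stanley \cite{St,EC} showed that a connected
Gaussian poset is graded, that its rank function $\rho$ determines the
$h_j$, and that each element of rank one covers just one minimal element.

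We do not prove the conjecture in full. We prove three structure theorems
valid for every connected Gaussian poset, and use them to settle the
conjecture when the chains are short. The first extends Stanley's
statement about rank one to all ranks. Let $n_i$ be the number of elements
of rank $i$, so that $n_0$ is the number of minimal elements.

\medskip
\noindent{\bf Theorem \ref{covers}:} {\em In a connected Gaussian poset
every element has at most two upper covers and at most two lower covers.
For each rank $i$, exactly $n_i-n_0$ elements of rank $i+1$ have two lower
covers, and exactly $n_i-n_0$ elements of rank $i-1$ have two upper
covers.}
\medskip

The elements of rank $i$ are thus the vertices of a signed multigraph
$\Gamma_i$, in which two vertices are joined by a positive edge for each
common upper cover and by a negative edge for each common lower cover. Our
second result (Theorem \ref{match}) is that the signed matching polynomial
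of every component of $\Gamma_i$ is $1$. The third (Theorem \ref{parity})
is an obstruction to the existence of more than one minimal element.
Together they give the following.

\medskip
\noindent{\bf Theorem \ref{short}:} {\em A connected Gaussian poset whose
chains have at most six elements is minuscule.}
\medskip

The hypothesis puts no bound on the number of elements, so this is not a
finite verification.

Our starting point is an expression for $F_m$ as a polynomial in $q^m$,
with one term for each order ideal. This is the case of Brion's formula
\cite{B} for the order polytope of $P$, and the resulting polynomial is
the $q$-Ehrhart polynomial studied by Chapoton \cite{C}. We include a
short direct proof, since we need the particular grouping of terms that it
provides. The closest earlier work on detecting connectedness is that of
Liu and Weselcouch \cite{LW}, who proved that the quasisymmetric
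$P$-partition generating function of a connected naturally labelled poset
is irreducible. Their argument, like ours in Section 6, isolates certain
extremal terms of an expansion. It uses infinitely many variables,
however, and its conclusion does not survive the specialization
(\ref{gauss}).

The paper is organized as follows. Section 2 fixes notation and states the
results of Stanley that we use. In Section 3 we expand the generating
function about a given rank. Section 4 treats the first order term of this
expansion and Section 5 the most singular part of each higher term. In
Section 6 we study the expansion about the two lowest ranks, and in
Section 7 we prove Theorem \ref{short}.

\section{Preliminaries}

The only external result needed in our proofs is the following.

\begin{theorem}\label{stanley}
{\bf (Stanley \cite{St}; \cite{EC}, Exercise 4.25)} Let $P$ be a connected
Gaussian poset. Then all maximal chains of $P$ have the same length
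$\ell$. If $\rho:P\to\{0,\dots,\ell\}$ is the rank function, the multiset
$\{h_1,\dots,h_p\}$ equals $\{\rho(v)+1: v\in P\}$.
\end{theorem}

From now on $P$ is connected and Gaussian. We put $P_i=\rho^{-1}(i)$,
$n_i=|P_i|$ and $n=n_0$, with $P_i$ empty when $i<0$ or $i>\ell$. The
numbers of lower and upper covers of $v$ are denoted by $d(v)$ and $u(v)$,
and $\dn v=\{w:w\le v\}$. An {\em ideal} is a subset closed under passing
to smaller elements, and a {\em filter} is the complement of an ideal. The
{\em profile} of $P$, or of an ideal, is the sequence of its numbers of
elements of ranks $0,1,2,\dots$.

Replacing $\phi$ by $m-\phi$ shows that the generating function of the
dual poset is $q^{mp}F_m(1/q)$, which equals $F_m(q)$ by (\ref{gauss}).
So the dual of $P$ is Gaussian with the same $h_j$. In particular
$n_i=n_{\ell-i}$, and every statement proved below has a valid dual.

\section{A sum over peaks}

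For an ideal $I$, let $\bar G_I=\sum q^{|g|}$, summed over the strictly
order-preserving maps $g:I\to\ZZ_{\ge0}$. Let
$G_{P\setminus I}=\sum q^{|f|}$, summed over the order-reversing maps
$f:P\setminus I\to\ZZ_{\ge0}$. Define
\begin{equation}\label{Z}
Z(Y)=\sum_{I} Y^{|I|}\,\bar G_I\,G_{P\setminus I}\ \in\ \ZZ[[q]][Y].
\end{equation}

Fix an integer $N$. To any map $\phi:P\to\ZZ$ we attach the sets
\begin{align*}
A&=\{v:\ \phi(v)\ge N,\ \ \phi(v)>\phi(w)
   \mbox{ for every lower cover $w$ of $v$}\},\\
B&=\{v:\ \phi(v)\ge 0,\ \ \phi(v)\ge\phi(w)
   \mbox{ for every upper cover $w$ of $v$}\}.
\end{align*}
We call $\phi$ {\em admissible} if $A\cup B=P$, and we call the elements
of $A\cap B$ its {\em peaks}. Put $\tau(\phi)=|A\cap B|$ and
$\alpha(\phi)=|P\setminus B|$.

\begin{lemma}\label{peaks}
If $\phi$ is admissible, then $A$ is an ideal on which $\phi$ is strictly
order-preserving, and $B$ is a filter on which $\phi$ is order-reversing.
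Moreover, as formal Laurent series in $q$,
\begin{equation}\label{peaksum}
Z(xq^N)=\sum_{\phi\ {\rm admissible}}
q^{|\phi|}\,x^{\alpha(\phi)}(1+x)^{\tau(\phi)} .
\end{equation}
\end{lemma}

\Proof By (\ref{Z}), the left hand side is the sum of $x^{|I|}q^{|\phi|}$
over the pairs $(I,\phi)$ such that $I$ is an ideal, $\phi$ is strictly
order-preserving with values at least $N$ on $I$, and $\phi$ is
order-reversing with nonnegative values on $P\setminus I$. These
conditions imply $P\setminus B\subseteq I\subseteq A$.

Conversely, suppose a subset $I$ satisfies these inclusions. If $v\in I$
covers $w$ then $\phi(w)<\phi(v)$, so $w\notin B$ and hence $w\in I$. Thus
$I$ is an ideal, and the conditions on $\phi$ follow from the definitions
of $A$ and $B$. Taking $I=A$ and $I=P\setminus B$ gives the first
assertion. Summing over all $I$ between these two sets gives
(\ref{peaksum}). \Done

\begin{prop}\label{product}
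We have $F_m(q)=Z(-q^{m+1})$ for all $m\ge0$. Consequently
\begin{equation}\label{Zprod}
Z(Y)=\prod_{v\in P}\frac{1+Yq^{\rho(v)}}{1-q^{\rho(v)+1}} .
\end{equation}
\end{prop}

\Proof Take $N=m+1$ and $x=-1$ in (\ref{peaksum}), so that only maps
without peaks contribute. If $\max\phi\ge m+1$, then any element which is
minimal among those where the maximum is attained is a peak. If
$\max\phi\le m$, then $A$ is empty, and $\phi$ is admissible exactly when
it is nonnegative and order-reversing. This proves the first assertion. By
Theorem \ref{stanley} the two sides of (\ref{Zprod}) are therefore
polynomials in $Y$ which agree at infinitely many values. \Done

Now fix a rank $i$ with $0\le i\le\ell$, and take $N=-i$. Let $\phi$ be
admissible. By Lemma \ref{peaks} we have $\phi(v)\ge\rho(v)-i$ for
$v\in A$, while $\phi(v)\ge\phi(w)$ whenever $v\in B$ and $v\le w$. Hence
\begin{equation}\label{below}
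\phi(v)\ge\min\bigl(\rho(v)-i,\ \phi(w)\bigr)\qquad\mbox{for } v\le w .
\end{equation}
We also have $\phi\ge\phi_0$, where $\phi_0(v)=\min(\rho(v)-i,0)$. We call
$\epsilon=\phi-\phi_0$ the {\em excess} of $\phi$. The map $\phi_0$ is
admissible, its peaks are the elements of $P_i$, and
$\alpha(\phi_0)=n_0+\dots+n_{i-1}$. Dividing (\ref{peaksum}) by the term
belonging to $\phi_0$, we obtain a power series
\begin{equation}\label{W}
W_i=\sum_{\phi\ {\rm admissible}} q^{|\epsilon|}\,
x^{\alpha(\phi)-\alpha(\phi_0)}(1+x)^{\tau(\phi)-n_i}.
\end{equation}
On the other hand (\ref{Zprod}) gives
\begin{equation}\label{Wprod}
W_i=\prod_{j}(1-q^{j+1})^{-n_j}\ \prod_{j>i}(1+xq^{j-i})^{n_j}\
\prod_{j<i}(1+x^{-1}q^{i-j})^{n_j}.
\end{equation}

\begin{corollary}\label{nopole}
No coefficient of the power series $W_i$ has a pole at $x=-1$.
\end{corollary}

The terms of (\ref{W}) which do have a pole are those with fewer than
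$n_i$ peaks. We shall locate peaks as follows. Suppose $\phi(v)\ge0$ and
$v$ is not a peak. Then either $v$ has an upper cover $w$ with
$\phi(w)>\phi(v)$, or it has a lower cover $w$ with $\phi(w)\ge\phi(v)$.
Choose one such $w$ and draw an {\em arrow} from $v$ to $w$. The pair
$(\phi,-\rho)$ increases lexicographically along arrows, so every path of
arrows ends at a peak. Since $\phi\ge0$ on $P_i$, there is such a path
(possibly of length zero) from each element of $P_i$.

\section{The first order term}

\begin{theorem}\label{covers}
We have $d(v)\le2$ and $u(v)\le2$ for every $v\in P$. For $0\le i\le\ell$,
$$ \#\{z\in P_{i+1}: d(z)=2\}\ =\ \#\{w\in P_{i-1}: u(w)=2\}\ =\ n_i-n . $$
\end{theorem}

\Proof Put $t=1/(1+x)$ and $s=xt=1-t$. We list the contributions to
(\ref{W}) with $|\epsilon|=1$, so that $\epsilon$ is the indicator
function of a single element $v$.

If $\rho(v)=i$, the sets $A$ and $B$ are the same as for $\phi_0$, and the
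contribution is $q$. If $\rho(v)=i+1$, then $v$ becomes a peak and its
lower covers leave $B$; the contribution is
$qx^{d(v)}(1+x)^{1-d(v)}=qs^{d(v)}/t$. If $\rho(v)=i-1$, then $v$ becomes
a peak and its upper covers leave $A$; the contribution is
$qx^{-1}(1+x)^{1-u(v)}=qt^{u(v)}/s$. If $\rho(v)\ge i+2$, a lower cover of
$v$ lies in neither $A$ nor $B$, and if $\rho(v)\le i-2$ the same is true
of an upper cover. These last maps are not admissible.

By (\ref{Wprod}) the coefficient of $q$ in $W_i$ is
$n+n_{i+1}x+n_{i-1}x^{-1}$. Multiplying by $st$ we obtain
\begin{equation}\label{first}
\sum_{z\in P_{i+1}}s^{d(z)+1}+\sum_{w\in P_{i-1}}t^{u(w)+1}
=(n-n_i)\,st+n_{i+1}s^2+n_{i-1}t^2 ,
\end{equation}
an identity of polynomials in $t$. Differentiate four times and put
$t=1/2$. The right hand side gives zero. Every term on the left gives a
nonnegative number, which is positive if its exponent is at least $4$.
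Hence $d(z)\le2$ and $u(w)\le2$. As $i$ varies this proves the first
assertion.

Let $\Lambda$ and $V$ be the two cardinalities in the statement. Using
$s^3=s^2-s^2t$ and $t^3=t^2-st^2$, we reduce (\ref{first}) to
$\Lambda s+Vt=n_i-n$. Now put $t=0$ and $t=1$. \Done

\begin{corollary}\label{layers}
For $0\le i<\ell$, the cover relations between $P_i$ and $P_{i+1}$ form a
disjoint union of exactly $n$ paths, each with at least one edge, and
possibly some cycles. The total number of cover relations in $P$ is
$2p-n(\ell+2)$.
\end{corollary}

\Proof In the graph in question every vertex has degree one or two. It has
$n_i+n_{i+1}$ vertices and $n_{i+1}+(n_i-n)$ edges. \Done

\section{The most singular terms}

Let $\Gamma_i$ be the signed multigraph with vertex set $P_i$ described in
the Introduction. It has a positive edge for each $z\in P_{i+1}$ with
$d(z)=2$, joining the lower covers of $z$. It has a negative edge for each
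$w\in P_{i-1}$ with $u(w)=2$, joining the upper covers of $w$. For a
signed multigraph $\Gamma$ we define
$$ M_\Gamma(\eta)=\sum_{\cal M}\ \prod_{e\in{\cal M}}
\bigl({\rm sign}(e)\,\eta\bigr), $$
where $\cal M$ runs over the matchings of $\Gamma$, that is, the sets of
pairwise disjoint edges.

\begin{theorem}\label{match}
For every $i$ and every connected component $\Gamma$ of $\Gamma_i$, we
have $M_\Gamma=1$.
\end{theorem}

The proof rests on the following bound for the order of a pole.

\begin{lemma}\label{order}
Every admissible $\phi$ satisfies $n_i-\tau(\phi)\le|\epsilon|$. If
equality holds, then $\epsilon$ is the indicator function of a subset of
$P_{i-1}\cup P_{i+1}$ which forms a matching of $\Gamma_i$.
\end{lemma}

\Proof The paths of arrows starting in $P_i$ form a forest, each of whose
trees contains exactly one peak. We claim that every vertex $v$ of the
forest outside $P_i$ has $\epsilon(v)\ge1$. If $\rho(v)<i$, then
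$\phi(v)\ge0$ gives $\epsilon(v)\ge i-\rho(v)$. If $\rho(v)>i$, a path
from $P_i$ to $v$ contains an upward arrow, so $\phi(v)\ge1$.

Consider a tree with $a$ vertices in $P_i$ and $b$ other vertices. Assign
each of its $a+b-1$ edges to the endpoint whose rank is farther from $i$.
By Theorem \ref{covers} each of the $b$ vertices receives at most two
edges, so $a-1\le b$. Summing over the trees we find
$$ n_i-\tau(\phi)\ \le\ \sum(a-1)\ \le\ \sum b\ \le\ |\epsilon| . $$

Suppose equality holds. Then $\epsilon$ is the indicator function of the
set of vertices of the forest outside $P_i$, and each of these vertices
receives two edges. None of them has rank at most $i-2$, since its excess
would be at least $2$. If one of them had rank at least $i+2$, it would be
joined in the forest to two lower covers, with $\phi=1$ at all three
elements. Both arrows would then point away from it, which is impossible.

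So all these vertices lie in $P_{i-1}\cup P_{i+1}$, and each is joined in
the forest to two elements of $P_i$. Since $\phi=0$ on $P_i$, no arrow of
the forest ends in $P_i$. Each element of $P_i$ therefore meets at most
one edge of the forest, and the pairs are disjoint. \Done

\noindent{\em Proof of Theorem \ref{match}:} Given a matching of
$\Gamma_i$ with $k$ edges, let $\epsilon$ be the indicator function of the
corresponding $k$ elements. The changes to $A$ and $B$ described in the
proof of Theorem \ref{covers} take place on disjoint sets. Hence
$\phi_0+\epsilon$ is admissible, and its term in (\ref{W}) is a product of
factors $qx^2/(1+x)$ for the positive edges and $qx^{-1}/(1+x)$ for the
negative edges.

By Lemma \ref{order}, every other term with $|\epsilon|=k$ has a pole of
order less than $k$ at $x=-1$. So the coefficient of $(1+x)^{-k}$ in the
coefficient of $q^k$ of $W_i$ is the coefficient of $\eta^k$ in
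$M_{\Gamma_i}$. It vanishes for $k\ge1$ by Corollary \ref{nopole}, and
thus $M_{\Gamma_i}=1$. Finally $M_{\Gamma_i}$ is the product of the
polynomials $M_\Gamma$ over the components, and each of these has constant
term $1$. \Done

\begin{corollary}\label{balance}
Every component of $\Gamma_i$ has equally many positive and negative
edges. Moreover there are at most $8n$ pairs of elements of $P_i$ whose
numbers of common upper covers and of common lower covers differ.
\end{corollary}

\Proof The first assertion is the vanishing of the linear coefficient of
$M_\Gamma$. For a pair $e$ of vertices let $\omega_e$ be the sum of the
signs of the edges joining them. Let $\lambda_v$ and $\mu_v$ be the
numbers of positive and negative edges at $v$. The vanishing of the linear
and quadratic coefficients of $M_{\Gamma_i}$ gives
$$ \sum_e\omega_e^2=\sum_{v\in P_i}(\lambda_v-\mu_v)^2 . $$
Since $0\le\lambda_v,\mu_v\le2$, the summand on the right is at most
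$2(2-\lambda_v)+2(2-\mu_v)$. By Theorem \ref{covers} we have
$\sum(2-\lambda_v)=\sum(2-\mu_v)=2n$, so $\sum\omega_e^2\le8n$. \Done

\section{The lowest ranks}

Call $z\in P$ a {\em junction} if it lies above at least two minimal
elements, and define its {\em cost} to be $\sum_{v\le z}\rho(v)$. Since
$P$ is connected, it has a least element if and only if it has no
junction.

Let $z$ be a junction of least cost. No smaller element is a junction. By
Theorem \ref{covers}, $z$ therefore has two lower covers $y$ and $y'$, and
the ideals $\dn y$ and $\dn y'$ are disjoint and each have a least
element.

\begin{theorem}\label{parity}
Suppose $P$ has more than one minimal element. Then among the junctions
$z$ of least cost, those with $|\dn z|$ even and those with $|\dn z|$ odd
are equal in number.
\end{theorem}

\Proof Take $i=0$, so that admissible maps are nonnegative. Let $\phi$ be
admissible with $\tau(\phi)<n$. A path of arrows which starts at a minimal
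element $a$ and meets no junction stays among the elements lying above $a$
and above no other minimal element. If this happened for every $a$ there
would be at least $n$ peaks. So some such path meets a junction; let $z$
be the first one on it.

The arrow into $z$ comes from an element $v$ which is not a junction, so
it points upward. Then $v\notin B$, so $v\in A$ and $\phi(v)\ge\rho(v)$.
It follows that $\phi(z)\ge\rho(z)$. Let $\phi_z$ be the map equal to
$\rho$ on $\dn z$ and to $0$ elsewhere. By (\ref{below}) we have
$\phi\ge\phi_z$, and $|\phi_z|$ is the cost of $z$.

Let $\gamma$ be the least cost of a junction. We have shown that an
admissible map with $|\phi|=\gamma$ and $\tau(\phi)<n$ equals $\phi_z$ for
some junction $z$ of cost $\gamma$. Conversely each such $\phi_z$ is
admissible. Its peaks are $z$ and the $n-2$ minimal elements not below
$z$, and $\alpha(\phi_z)=|\dn z|-1$. By (\ref{peaksum}), the coefficient
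of $q^\gamma$ in $Z(x)$ is thus congruent modulo $(1+x)^n$ to
$$ (1+x)^{n-1}\sum_z x^{|\dn z|-1}, $$
where the sum is over the junctions of cost $\gamma$. But $Z(x)$ is
divisible by $(1+x)^n$, by (\ref{Zprod}). Hence
$\sum_z(-1)^{|\dn z|}=0$. \Done

A junction of rank $k$ has cost at least $k^2$ if it is minimal among
junctions. We use this in the next two proofs involving costs.

\begin{lemma}\label{diamond}
There is no junction of rank at most $3$. If a minimal element has two
upper covers, then these have exactly one common upper cover.
\end{lemma}

\Proof There is no junction of rank $1$, by Theorem \ref{covers} with
$i=0$. A junction of rank $2$ has cost $4$ and $|\dn z|=5$. For a minimal
junction of rank $3$, the ideals $\dn y$ and $\dn y'$ have profile
$(1,1,1)$ or $(1,2,1)$. Its cost is then $9+\delta$ and
$|\dn z|=7+\delta$, where $\delta\in\{0,1,2\}$. Minimal junctions of
higher rank cost at least $16$. So if there were a junction of rank at
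most $3$, all junctions of least cost would have the same value of
$|\dn z|$, contrary to Theorem \ref{parity}.

It follows that the two upper covers of a minimal element form a component
of $\Gamma_1$. This component has exactly one negative edge, and hence
exactly one positive edge by Corollary \ref{balance}. \Done

\begin{lemma}\label{corner}
Let $a$ be a minimal element with two upper covers $b$ and $b'$, and let
$c$ be their common upper cover. Then no element has $c$ as its only lower
cover.
\end{lemma}

\Proof Take $i=1$. If $\phi(v)\ge1$ for some $v$ of rank at least $4$,
then (\ref{below}) gives $|\epsilon|\ge3$. So modulo $q^3$ the series
$W_1$ depends only on the elements of rank at most $3$. By Lemma
\ref{diamond} these form a disjoint union of posets $P^a$, one for each
minimal element $a$. Therefore
$$ W_1\equiv\prod_a\bigl(1+f_aq+g_aq^2\bigr)\pmod{q^3}, $$
where the factor indexed by $a$ comes from the sum (\ref{W}) formed for
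$P^a$.

Every admissible map on $P^a$ has a peak. So if $a$ has one upper cover,
$f_a$ and $g_a$ are regular at $x=-1$. Suppose $a$ has two upper covers,
and use the notation of the statement. The only singular terms of $f_a$
are $x^2/(1+x)$ and $x^{-1}/(1+x)$, so $f_a$ is regular. The function
$g_a$ has at most a simple pole. Its residue is
$\sum(-1)^{\alpha(\phi)-1}$, summed over the admissible maps on $P^a$ with
$|\epsilon|=2$ and one peak. We list these maps according to the value of
$\phi(a)$, which is $-1$, $0$ or $1$. Values not mentioned are zero.

If $\phi(a)=1$ there is one map, with $\alpha=0$.

If $\phi(a)=0$, one other element has $\phi=1$. It must be $b$ or $b'$,
since otherwise one of its lower covers would lie in neither $A$ nor $B$.
This gives two maps, each with $\alpha=1$.

If $\phi(a)=-1$, then $\phi$ is positive at exactly one element $v$ of
rank $2$. Indeed, if there were no such element then $b$ and $b'$ would be
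peaks, and if there were two then both would be peaks. Moreover $v=c$: if
$v$ covered only $b$, say, then $b'$ and one of $b,v$ would be peaks. By
(\ref{below}), if $\phi$ is positive at an element of rank $3$ then it is
positive at all lower covers of that element. The possibilities are
therefore these:
\begin{itemize}
\item $\phi(c)=2$, with $\alpha=3$;
\item $\phi=1$ at $c$ and at one of $b,b'$, which gives two maps with
$\alpha=2$;
\item $\phi=1$ at $c$ and at an element whose only lower cover is $c$,
with $\alpha=3$.
\end{itemize}

Let $\kappa_a$ be the number of elements whose only lower cover is $c$.
The residue of $g_a$ is $-1+2+1-2+\kappa_a=\kappa_a$. Corollary
\ref{nopole} now gives $\sum_a\kappa_a=0$, so every $\kappa_a$ is zero.
\Done

\begin{prop}\label{nojunction}
There is no junction of rank at most $4$.
\end{prop}

\Proof By Lemma \ref{diamond}, a junction $z$ of rank $4$ is minimal among
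junctions. Each of $\dn y$ and $\dn y'$ has profile $(1,j,k,1)$ with
$j,k\le2$, and Lemma \ref{corner} excludes $(1,2,1,1)$. The remaining
profiles $(1,1,1,1)$, $(1,1,2,1)$ and $(1,2,2,1)$ have rank sums $6$, $8$
and $9$. The six unordered pairs of profiles give six distinct costs,
namely $16$, $18$, $19$, $20$, $21$ and $22$. Minimal junctions of higher
rank cost at least $25$. So again all junctions of least cost would have
the same value of $|\dn z|$, contrary to Theorem \ref{parity}. \Done

\section{Posets with short chains}

\begin{theorem}\label{short}
If $\ell\le5$, then $P$ is a product of two chains or is
$J([2]\times[2])$. In particular $P$ is minuscule.
\end{theorem}

\Proof By Proposition \ref{nojunction}, a junction would be a maximal
element of rank $5$ whose two lower covers lie above different minimal
elements and are not junctions. But these two elements have a common lower
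cover, by the dual of Lemma \ref{diamond}. So there is no junction, and
$n=1$. The profile of $P$ is symmetric, and Theorem \ref{covers} gives
$n_1\le2$ and $n_2\le n_1+1$.

Suppose first that $n_1\le1$. Then $P$ is a chain or has profile
$(1,1,2,1,1)$ or $(1,1,2,2,1,1)$. The first of these profiles gives
$J([2]\times[2])$. For the second, Corollary \ref{layers} shows that $P$
is $[2]\times[3]$ with a new least and a new greatest element. This poset
has $12$ ideals, whereas (\ref{gauss}) would give $F_1(1)=35/3$.

Now let $n_1=2$. If $\ell\le3$, Corollary \ref{layers} shows that $P$ is
$[2]\times[2]$ or $[2]\times[3]$. So let $\ell$ be $4$ or $5$. Let $c$ be
the unique element of rank $2$ with two lower covers, and $c^*$ the unique
element of rank $\ell-2$ with two upper covers. By Lemma \ref{corner} and
its dual, $c$ is not the only lower cover of any element, and $c^*$ is not
the only upper cover of any element. This excludes $n_2=1$. If $n_2=2$,
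the cover relations between two consecutive ranks of size $2$ form a path
with three edges, and the conditions on $c$ and $c^*$ force
$P=[2]\times[\ell]$.

There remains the case $n_2=3$, for which we compute $F_2(1)$. This is the
number of pairs of ideals $I\subseteq I'$ of $P$. By (\ref{gauss}) it must
be $175$ if $\ell=4$ and $490$ if $\ell=5$. Let $Q$ be obtained from $P$
by removing the two lowest and the two highest ranks. Then $P$ is
determined by $Q$, $c$ and $c^*$.

If $\ell=4$, then $Q$ is an antichain with three elements. If $\ell=5$,
write $P_2=\{v_1,v_2,v_3\}$ and $P_3=\{w_1,w_2,w_3\}$. By Corollary
\ref{layers} there are two possibilities. Either $Q$ is the fence
$$ v_1<w_1>v_2<w_2>v_3<w_3, $$
in which case $c\ne v_3$ and $c^*\ne w_1$. Or $Q$ is the disjoint union of
a $4$-cycle and the edge $v_3<w_3$, in which case $c$ and $c^*$ lie on the
cycle. In both cases $Q$ has $21$ ideals.

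Call an ideal of $Q$ {\em low} if it contains exactly one minimal element
of $Q$ and that element is not $c$. Call it {\em high} if it omits exactly
one maximal element of $Q$ and that element is not $c^*$. There are two
ideals of each kind when $\ell=4$ and three when $\ell=5$, and no ideal is
of both kinds.

Fix ideals $S\subseteq S'$ of $Q$. The number of ways to choose the parts
of $I\subseteq I'$ in $P_0\cup P_1$, given that $I\cap Q=S$ and
$I'\cap Q=S'$, is as follows. If $S$ is empty, it is $14$, $8$ or $5$
according as $S'$ is empty, low or neither. If $S$ is low, it is $3$ or
$2$ according as $S'$ is low or not. Otherwise it is $1$. The parts in the
two highest ranks are chosen independently and counted dually. Multiplying
and summing, we obtain
$$ F_2(1)=C+N_0+N_1+N_2+N_3, $$
with $C=130$ if $\ell=4$ and $C=252$ if $\ell=5$. Here $N_0$ is the number
of all pairs $S\subseteq S'$, while $N_1$, $N_2$ and $N_3$ count the pairs
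with $S$ low, with $S'$ high, and with both properties. Their values are:
$$
\begin{array}{c|l|cccc|c}
\ell & Q,\ c,\ c^* & N_0&N_1&N_2&N_3&F_2(1)\\ \hline
4 & c=c^* & 27&8&8&2&175\\
4 & c\ne c^* & 27&8&8&3&176\\
5 & \mbox{fence},\ v_2,\ w_2 & 157&37&37&7&490\\
5 & \mbox{fence},\ v_1,\ w_2 & 157&39&37&8&493\\
5 & \mbox{fence},\ v_2,\ w_3 & 157&37&39&8&493\\
5 & \mbox{fence},\ v_1,\ w_3 & 157&39&39&9&496\\
5 & \mbox{cycle and edge} & 156&36&36&6&486
\end{array}
$$
Only the first and third rows have the required value. They are
$[3]\times[3]$ and $[3]\times[4]$. \Done

\noindent{\bf Remark:} The proof of Proposition \ref{nojunction} does not
extend as it stands to rank $5$, because there the cost of a junction no
longer determines the parity of $|\dn z|$. If $\dn y$ and $\dn y'$ both
have profile $(1,1,1,2,1)$, the cost is $31$ and $|\dn z|=13$. If they
have profiles $(1,2,2,2,1)$ and $(1,1,1,1,1)$, the cost is again $31$ but
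$|\dn z|=14$. We have not been able to exclude such cancellations in
general.

\end{document}
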